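\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\eS}{\stackrel{\Sigma}{=}}
\begin{document}
\title{Purely Electric and Conformally Flat Stationary Cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a stationary cylinder of anisotropic fluid, regular on its axis and joined without a surface layer to a Lewis vacuum, can be purely electric or conformally flat. No rotation law is assumed. Contrary to a published nonexistence theorem, conformally flat sources exist, and all of them are found. They are static, and the curved vacua they generate are exactly the Levi-Civita spacetimes with $-1/2<\sigma<1/4$. The strong energy condition can be met exactly for $0<\sigma<1/4$, the weak one exactly for $0<\sigma\leq\sigma_*$, where $1/5<\sigma_*<2/9$, and the dominant one never. Purely electric sources are also characterized. They are static if $\mu+P_z>P_r+P_\phi$, but in general they can rotate differentially and carry angular momentum while obeying all the usual energy conditions.
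\end{abstract}

\section{Introduction}
Debbasch, Herrera, Pereira and Santos \cite{DHPS} studied rigidly rotating cylinders of anisotropic fluid matched to the Lewis vacuum. They showed that a purely electric cylinder with a curved exterior must be static. They then invoked a theorem of Herrera, Le Denmat, Marcilhacy and Santos \cite{HLMS}, according to which no conformally flat static cylinder can be joined to the Levi-Civita vacuum, and concluded that conformally flat stationary sources do not exist.

The static theorem was later extended to a negative cosmological constant $\Lambda$ by Brito, da Silva, Mena and Santos \cite{BSMS}, who also gave matched examples for $\Lambda>0$ (see also \cite{GP}). C\'el\'erier and Santos \cite{CS} took up differential rotation. They argued again against conformal flatness, and conjectured that nonstatic purely electric interiors exist.

Here both questions are treated for an arbitrary rotation law. The nonexistence theorem turns out to be false, because its proof identifies two radii that the junction conditions leave independent. We replace it by a complete list of the conformally flat sources, with the exact range of the mass parameter allowed by each energy condition. Nonexistence becomes true once the dominant energy condition is imposed. For purely electric sources we find a necessary and sufficient condition. It extends the staticity theorem of \cite{DHPS} to differential rotation for a wide class of matter, and it yields rotating examples outside that class.

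Sections 2 and 3 set up the interior equations and the matching. Section 4 gives an explicit conformally flat source and locates the error in the earlier proofs. Purely electric sources are the subject of section 5, and conformally flat ones of section 6. The last section collects the conclusions, and the curvature is computed in an appendix.

\section{Inside the source}
We begin by rewriting the equations of \cite{DHPS} in variables adapted to the conformal structure, without restricting the rotation.

\subsection{The metric and the fluid}
For $0\leq r\leq r_\Sigma$ the line element is
\begin{equation}
ds^2=-f\,dt^2+2k\,dt\,d\phi+l\,d\phi^2+e^{\gamma}(dr^2+dz^2)
=\Theta^{-2}(dr^2+dz^2+q). \label{metric}
\end{equation}
Here $\phi$ has period $2\pi$, $\Theta=e^{-\gamma/2}$, and $q$ is a Lorentzian metric on the $(t,\phi)$ plane. All coefficients depend only on $r$, and $l>0$ off the axis. We are free to rescale $t$, to rescale $r$ and $z$ together, and to pass to rotating coordinates $\phi\to\phi+\Omega t$ with constant $\Omega$. The metric is called static if $k=0$ in such coordinates.

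Let $D=\sqrt{fl+k^2}$ and $\Delta=\sqrt{-\det q}=\Theta^2D$. With a prime for $d/dr$, put
\begin{equation}
w=\frac{\Theta'}{\Theta}=-\frac{\gamma'}{2},\qquad \theta=\frac{\Delta'}{\Delta},\qquad h=\frac{D'}{D}=\theta-2w ,
\end{equation}
and split the $2\times2$ matrix $M=\frac12q^{-1}q'$ as $M=\theta/2+A$. The matrix $A$ is trace-free, so $A^2$ is a multiple $\alpha$ of the identity. We also need
\begin{equation}
\lambda=\det M=\frac{\theta^2}{4}-\alpha,\qquad s=\theta'+4\alpha,\qquad Z=\frac{(\Delta A)'}{\Delta}. \label{defs}
\end{equation}

The four-velocity of the fluid is $V=\Theta u$, where $u(r)$ is any smooth unit timelike vector of $q$. Let $e(r)$ be a unit vector of $q$ orthogonal to $u$. The energy momentum tensor is diagonal in the orthonormal frame $\Theta(u,\partial_r,\partial_z,e)$, with density $\mu$ and principal stresses $P_r$, $P_z$, $P_\phi$. As $A$ and $Z$ are trace-free and self-adjoint for $q$, we may write
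\begin{equation}
Au=au+be,\quad Ae=-bu-ae,\quad Zu=\xi u+\eta e,\quad Ze=-\eta u-\xi e .
\end{equation}
Differentiating the orthonormality relations gives, for some function $\tau$,
\begin{equation}
u'=-\left(\tfrac{\theta}{2}+a\right)u+\tau e,\qquad e'=(\tau+2b)u-\left(\tfrac{\theta}{2}-a\right)e . \label{frame}
\end{equation}
From $A'u=(Au)'-Au'$ it then follows that
\begin{equation}
\xi=a'+\theta a+2b(\tau+b),\qquad \eta=b'+\theta b+2a(\tau+b). \label{xieta}
\end{equation}
The shear and the vorticity of $V$ have magnitudes $\Theta|\tau|/2$ and $\Theta|b+\tau/2|$. Rigid rotation means $\tau=0$.

\subsection{The Einstein equations}
By the appendix, $G_{\alpha\beta}=\kappa T_{\alpha\beta}$ is equivalent to
\begin{align}
\kappa P_r&=\Theta^2\left(\tfrac14h^2-\alpha-hw\right), \label{Er}\\
\kappa(P_r+P_z)&=\Theta^2D''/D, \label{ED}\\
\kappa(\mu+P_z-P_r-P_\phi)&=2\Theta^2(Dw)'/D, \label{Ew}\\
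\kappa(\mu+P_\phi)&=2\Theta^2(\xi-2wa), \label{Exi}\\
\eta&=2wb. \label{Eeta}
\end{align}
In the static case we write $q=-N^2dt^2+W^2d\phi^2$, $n=N'/N$ and $m=W'/W$. Then
\begin{equation}
\begin{split}
\kappa\mu/\Theta^2&=-W''/W+2w'+2mw-w^2,\\
\kappa P_r/\Theta^2&=nm-2(m+n)w+3w^2,\\
\kappa P_\phi/\Theta^2&=N''/N-2w'-2nw+w^2,\\
\kappa P_z/\Theta^2&=N''/N+W''/W+nm-2w'-2(m+n)w+w^2.
\end{split}\label{static}
\end{equation}

The null energy condition is $\mu+P_i\geq0$ for $i=r,z,\phi$. The weak condition adds $\mu\geq0$ to it, and the strong condition adds $\mu+P_r+P_z+P_\phi\geq0$. The dominant condition is $|P_i|\leq\mu$.

\subsection{Regularity conditions}
We require the metric to be smooth in the coordinates $r\cos\phi$ and $r\sin\phi$. This means that $\Theta$, $q_{tt}$, $q_{t\phi}/r^2$ and $(q_{\phi\phi}-r^2)/r^4$ are smooth even functions of $r$, with $q_{tt}(0)<0$. By rescaling $t$ and rotating the coordinates we can arrange that $q_{tt}(0)=-1$ and $q_{t\phi}=O(r^4)$. Then, as $r\to0$,
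\begin{equation}
w\to0,\qquad \Delta\to0,\qquad \Delta'\to1,\qquad \Delta A\to\mathrm{diag}\left(-\tfrac12,\tfrac12\right), \label{axis}
\end{equation}
the matrix being taken in the basis $\partial_t,\partial_\phi$.

\section{The exterior and the junction conditions}
The exterior also has the form (\ref{metric}). Since $Z-2wA=(DA)'/D$, the vacuum equations read
\begin{equation}
D''=0,\qquad (Dw)'=0,\qquad (DA)'=0,\qquad hw=\tfrac14h^2-\alpha. \label{vac}
\end{equation}
By the first three, the last holds everywhere if it holds at one radius. When $D'>0$, the function $\rho=1/h$ equals $r$ plus a constant, $\rho w$ and $\rho A$ are constant, and
\begin{equation}
\Theta=\Theta_\Sigma\,(\rho/\rho_\Sigma)^{\rho w},\qquad \Theta^{-2}q=(\Theta^{-2}q)_\Sigma\,(\rho/\rho_\Sigma)^{1+2\rho A}.
\end{equation}
These are the Lewis metrics \cite{Lewis}. As usual, the exterior is the region $\rho\geq\rho_\Sigma$.

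The Darmois conditions \cite{Darmois} on the surface $\Sigma$ given by $r=r_\Sigma$ say that $\Theta$, $q$, $w$ and $M$ are continuous. Hence an interior has a Lewis exterior if and only if
\begin{equation}
P_r=0\quad\mbox{and}\quad h>0\quad\mbox{on }\Sigma. \label{match}
\end{equation}
By a \emph{source} we mean a regular interior satisfying (\ref{match}). Note that $\rho_\Sigma=1/h(r_\Sigma)$ is a result of the matching and need not equal $r_\Sigma$.

If $w$ vanishes on $\Sigma$, the exterior is the product of a line with a Ricci-flat three-metric, and so it is flat. A curved exterior therefore has $w\neq0$ on $\Sigma$.

The exterior belongs to the Weyl class when $A$ has a timelike eigenvector. Let the eigenvalue of $h/2+A$ on that vector be $2\sigma h$. The other eigenvalue is then $(1-2\sigma)h$, and (\ref{vac}) gives $w=2\sigma(1-2\sigma)h$. After a rotation of the coordinates and rescalings, with $R\propto\rho$,
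\begin{equation}
ds^2=-R^{4\sigma}(dt+j\,d\phi)^2+R^{4\sigma(2\sigma-1)}(dR^2+dz^2)+C^2R^{2-4\sigma}d\phi^2 \label{weyl}
\end{equation}
(cf.\ \cite{CNS}). For $j=0$ this is the Levi-Civita metric with mass parameter $\sigma$. The Komar angular momentum per unit length is proportional to $DA^t{}_\phi$, and so to $j(1-4\sigma)$.

For a static interior, the matching reduces to the existence of $\sigma$ and $h>0$ such that
\begin{equation}
n-w\eS2\sigma h,\qquad m-w\eS(1-2\sigma)h,\qquad w\eS2\sigma(1-2\sigma)h. \label{smatch}
\end{equation}

\section{A conformally flat interior solution}
Consider the metric
\begin{equation}
ds^2=(\cosh r)^{-6/7}\left(-\cosh^2r\,dt^2+dr^2+dz^2+\sinh^2r\,d\phi^2\right). \label{example}
\end{equation}
It is regular on the axis. It is conformally flat, because the expression in brackets is the product of a line with a three-metric of constant curvature. Here $n=\tanh r=1/m$ and $w=3n/7$, so (\ref{static}) gives
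\begin{equation}
\kappa(\mu,P_r,P_\phi,P_z)=\frac{\Theta^2}{49}\left(35-51n^2,\;7-15n^2,\;7+9n^2,\;63+9n^2\right).
\end{equation}
The radial pressure first vanishes at $\tanh^2r_\Sigma=7/15$. Up to that radius the density is positive and no stress is negative. On $\Sigma$ we have
\begin{equation}
n-w=\tfrac47n,\qquad m-w=\tfrac{12}7n,\qquad w=\tfrac37n ,
\end{equation}
which is (\ref{smatch}) with $h=16n/7$ and $\sigma=1/8$. Thus (\ref{example}) is a conformally flat source of the Levi-Civita vacuum, obeying the weak and strong energy conditions.

This contradicts the nonexistence statements of \cite{DHPS,HLMS,BSMS,CS}. The proof in \cite{HLMS} rests on equation (57) of that paper,
\[
a_2r_\Sigma\coth(a_2r_\Sigma)=1-4\sigma^2,
\]
which indeed has no solution. However, the junction conditions (24) of the same paper give
\begin{equation}
a_2\rho_\Sigma\coth(a_2r_\Sigma)=1-4\sigma^2 ,
\end{equation}
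with the exterior radius in front. Our example has $a_2=1$ and $\rho_\Sigma=\sqrt{105}/16<r_\Sigma$, and both sides equal $15/16$.

The conclusion of \cite{DHPS} is inherited from \cite{HLMS}. Equation (38) of \cite{BSMS} imposes a similar unwarranted relation between the two radii. It integrates the vacuum metric from $\rho=0$ to the boundary, across a region that is not part of the matched spacetime. Finally, equations (71) and (72) of \cite{CS} require $k\gamma'-k'\neq0$, so they do not apply to static metrics.

\section{The electric and magnetic parts of the Weyl tensor}
As in \cite{DHPS}, the two parts are taken with respect to $V$. In the orthonormal frame of section 2.1, the only components that can be nonzero are (see the appendix)
\begin{equation}
E_{rr}=\Theta^2\left(\frac{s}{12}+\frac{\xi}{2}\right),\qquad E_{zz}=\Theta^2\left(\frac{s}{12}-\frac{\xi}{2}\right),\qquad E_{ee}=-\Theta^2\frac{s}{6}, \label{E}
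\end{equation}
\begin{equation}
H_{rz}=\pm\tfrac12\Theta^2\eta=\pm\Theta^2wb. \label{H}
\end{equation}
The last step uses (\ref{Eeta}), and the sign depends on the orientation. Formula (\ref{H}) extends to any rotation law the expression for the magnetic part found in \cite{DHPS}. A source is purely electric, $H_{\alpha\beta}=0$, exactly when $wb=0$ at every radius.

\subsection{Conditions for staticity}
Where $\mu+P_\phi=0$, the energy momentum tensor does not determine $V$. In this subsection we assume that this does not happen on a whole interval.

Suppose that $wb\equiv0$. On the open set where $w\neq0$ we have $b=\eta=0$, so (\ref{xieta}) gives $a\tau=0$. If $\tau\neq0$ at a point of this set, then $a$ vanishes on an interval. So do $\xi$, by (\ref{xieta}), and $\mu+P_\phi$, by (\ref{Exi}), which we have excluded. Hence $\tau=b=0$ wherever $w\neq0$, that is, the shear and vorticity vanish there. Conversely, this property implies $wb\equiv0$.

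Next suppose that $\tau=b=0$ for all $r>0$. By (\ref{frame}), $u$ and $e$ have constant directions. In suitably rotating coordinates $u\propto\partial_t$ and $e\propto c_1\partial_t+c_2\partial_\phi$, with constants $c_1$ and $c_2$. Orthogonality gives $c_1q_{tt}+c_2q_{t\phi}=0$, and the limit $r\to0$ gives $c_1=0$. So $k=0$ and the source is static.

For a purely electric source this situation arises in three cases.

If $\mu+P_z>P_r+P_\phi$ for $0<r<r_\Sigma$, then $Dw$ increases from zero by (\ref{Ew}). Thus $w>0$, and $\tau=b=0$, for all $r>0$.

If the interior is analytic and the exterior is curved, the zeros of $w$ are isolated, and $\tau=b=0$ by continuity.

If $\tau\equiv0$, then (\ref{xieta}) and (\ref{Eeta}) give the linear equation $b'+(\theta+2a-2w)b=0$. A curved exterior forces $b(r_\Sigma)=0$, so $b\equiv0$.

We have proved the following, whose last case is the result of \cite{DHPS}.

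\begin{theorem}
Let $\mu+P_\phi$ vanish on no interval. A source is purely electric if and only if its shear and vorticity vanish wherever $\gamma'\neq0$. A purely electric source is static in each of these cases:
\begin{enumerate}
\item[(i)] $\mu+P_z>P_r+P_\phi$ for $0<r<r_\Sigma$;
\item[(ii)] the interior is analytic and the exterior is curved;
\item[(iii)] the rotation is rigid and the exterior is curved.
\end{enumerate}
\end{theorem}

Case (i) includes dust, and every perfect fluid with $|P|<\mu$, whatever the rotation law. For shear-free perfect fluids, the link between vorticity and the magnetic part goes back to Glass \cite{Glass}.

\subsection{Rotating purely electric sources}
If a purely electric source has a curved exterior, then $b=0$ on $\Sigma$. So $u$ is an eigenvector of $A$ there, and the exterior is of the Weyl class. This exterior may nevertheless carry angular momentum.

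To see this, we surround a core of the kind used for spinning cosmic strings \cite{JS} with an envelope that is locally, but not globally, static in the sense of \cite{Stachel}. Take
\begin{equation}
q=-N^2\left(dt+j\zeta(r)\,d\phi\right)^2+W^2d\phi^2, \label{twist}
\end{equation}
where $\zeta$ is smooth, $\zeta=0$ for $r\leq r_0/2$ and $\zeta=1$ for $r\geq r_0$. Let $\Theta$ be constant on $[0,r_0]$.

Outside $[r_0/2,r_0]$ the metric is locally static. There $u=\partial_t/N$, $b=0$, and the stresses are given by (\ref{static}). Suppose that $\mu+P_\phi>0$ on $[r_0/2,r_0]$ when $j=0$. For small $j$, the $(t,\phi)$ block of the Einstein tensor still has distinct real eigenvalues on this interval. It therefore has a smooth timelike eigenvector, which we take as $V$. Since $w=0$ there, $wb$ vanishes everywhere and the interior is purely electric.

Any exterior (\ref{weyl}) with $g_{\phi\phi}>0$ on $\Sigma$ can be produced in this way. On $[0,r_0]$ choose $W=r$ and $N=\nu(1+r^2)$, for which $\kappa(\mu+P_\phi)=\Theta^2N''/N>0$ when $j=0$. Rescaling $t$ shows that the core depends on $j$ only through $\nu j$, which is small when $\nu$ is. Then continue $N$, $W$ and $\Theta$ as smooth positive functions with $|j|N<W$, so that at $r_\Sigma$ they take the values and first derivatives prescribed by (\ref{weyl}).

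To satisfy the energy conditions we choose differently. Let $r_0=1/5$, and let $\chi$ be smooth on $[0,1]$, with $\chi=0$ on $[0,1/5]$, $0\leq r\chi'\leq1/2$ and $\chi(1)=2/3$. Such a function exists because $\frac12\ln5>\frac23$. For $\varepsilon>0$ put
\begin{equation}
N=1+\tfrac12\varepsilon r^2,\qquad W=r-\tfrac23\varepsilon r^3,\qquad w=\varepsilon r\chi,\qquad \Theta(0)=1 .
\end{equation}
For $j=0$, up to terms $O(\varepsilon^2)$ uniform on $[0,1]$, (\ref{static}) gives
\begin{equation}
\begin{aligned}
\kappa\mu&=\varepsilon(4+4\chi+2r\chi'), &\qquad \kappa P_r&=\varepsilon(1-2\chi),\\
\kappa P_z&=-\varepsilon(2+4\chi+2r\chi'), & \kappa P_\phi&=\varepsilon(1-2\chi-2r\chi').
\end{aligned}
\end{equation}
Their sum is $\varepsilon(4-4\chi-2r\chi')\geq\varepsilon/3$. So for small $\varepsilon$ the dominant and strong conditions hold with strict inequalities.

The pressure $P_r$ is positive on $[0,1/5]$ and negative at $r=1$. Let $r_\Sigma$ be its first zero. There $\chi=1/2+O(\varepsilon)$ and $h=1/r_\Sigma+O(\varepsilon)$. Hence (\ref{match}) holds, with $\sigma=\varepsilon r_\Sigma^2/4+O(\varepsilon^2)$ in $(0,1/4)$, and the exterior is curved.

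Now fix $\varepsilon$ and take a small $j\neq0$. The stresses change only on $[1/10,1/5]$, and the strict inequalities persist. The exterior acquires angular momentum, so the source is not static. By Theorem 1(iii) its rotation is not rigid. Thus we have:

\begin{theorem}
A curved Lewis exterior, with $g_{\phi\phi}>0$ on its boundary, has a purely electric source if and only if it is of the Weyl class. There are smooth, differentially rotating, purely electric sources that have a curved exterior and nonzero angular momentum, and that satisfy the dominant and strong energy conditions strictly.
\end{theorem}

Nonstatic purely electric interiors therefore exist, as expected in \cite{CS}. That paper had in view a particular Petrov subtype, which we do not impose. On the other hand, it allowed the magnetic part to vanish for any observer, while here it vanishes in the rest frame of the fluid.

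\section{Conformally flat sources}
\subsection{The general solution}
By (\ref{E}) and (\ref{H}), the Weyl tensor vanishes exactly when $Z=0$ and $s=0$. The first condition makes $\Delta A$ constant, so (\ref{axis}) gives $\Delta A=\mathrm{diag}(-\frac12,\frac12)$. Thus $M$ is diagonal with distinct entries. As $qM=q'/2$ is symmetric, $q_{t\phi}=0$. The metric is therefore static, in agreement with Collinson's theorem \cite{Collinson,BS}, and
\begin{equation}
m+n=\theta,\qquad m-n=1/\Delta>0 . \label{mn}
\end{equation}

Since $\alpha=1/(4\Delta^2)$, we have $\alpha'=-2\theta\alpha$. With $\theta'=-4\alpha$, this gives $\lambda'=0$ and $\Delta''=4\lambda\Delta$. A rescaling sets $\lambda$ equal to $1$, $0$ or $-1$. Integrating with (\ref{axis}) and (\ref{mn}), we find, respectively,
\begin{equation}
(N,W)=(\cosh r,\sinh r),\qquad (1,r),\qquad (\cos r,\sin r), \label{NW}
\end{equation}
with $r_\Sigma<\pi/2$ in the last case. The first family is the one obtained in \cite{HLMS}. In every case $m>0$, $nm=\lambda$, and $\Theta$ is arbitrary.

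The matching conditions (\ref{smatch}) now give
\begin{equation}
n\eS4\sigma(1-\sigma)h,\qquad m\eS(1-4\sigma^2)h,\qquad m-n\eS(1-4\sigma)h . \label{nmh}
\end{equation}
Because $h$, $m$ and $m-n$ are positive, $-1/2<\sigma<1/4$. Moreover $\sigma$ has the sign of $\lambda$, and
\begin{equation}
\frac nm\eS\frac{4\sigma(1-\sigma)}{1-4\sigma^2},\qquad \frac wm\eS\frac{2\sigma}{1+2\sigma}. \label{bc}
\end{equation}

Conversely, (\ref{bc}) implies (\ref{smatch}) with $h=m/(1-4\sigma^2)$. The ratio $4\sigma(1-\sigma)/(1-4\sigma^2)$ increases from $-\infty$ to $1$ on $(-1/2,1/4)$, while $n/m$ is $\tanh^2r$, $0$ or $-\tan^2r$. So for $\sigma\neq0$ the first condition fixes a unique $r_\Sigma$. The second only fixes $\Theta'/\Theta$ at that radius.

Multiplying the whole metric by a constant $c^2$ multiplies $C$ by $c^{4\sigma^2/(1-2\sigma+4\sigma^2)}$. Hence every $C>0$ occurs when $\sigma\neq0$. When $\sigma=0$ we have $w\eS0$ and $C=\Theta(r/\Theta)'|_\Sigma=1$. We have shown:

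\begin{theorem}
The conformally flat sources are exactly the static metrics with $N$ and $W$ given by (\ref{NW}), and with any smooth, even, positive $\Theta$, that satisfy (\ref{bc}) for some $\sigma$ in $(-1/2,1/4)$. Their exteriors are Minkowski spacetime and the Levi-Civita spacetimes with $-1/2<\sigma<1/4$, $\sigma\neq0$, and arbitrary $C$.
\end{theorem}

The first relation in (\ref{bc}) appears, in an equivalent form, in the examples with $\Lambda>0$ of \cite{BSMS}. In fact the sign of $\Lambda$ is irrelevant to the matching. Let $K_t$, $K_\phi$ and $K_z$ be the principal curvatures of a cylinder in the Linet--Tian vacuum with $\Lambda<0$ and $0<\sigma<1/4$. By equations (22)--(24) of \cite{BSMS}, $K_t-K_z$ and $K_\phi-K_z$ are positive and in the ratio $4\sigma(1-\sigma):(1-4\sigma^2)$. For our interior these differences are $\Theta\tanh r$ and $\Theta\coth r$, and $K_z=-\Theta'$. Equating the two sides fixes $r_\Sigma$, $\Theta(r_\Sigma)$ and $\Theta'(r_\Sigma)$, and the free constants of the exterior match the induced metric. So conformally flat sources also exist for $\Lambda<0$. From now on $\Lambda=0$ again.

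\subsection{The null and strong energy conditions}
For the metrics (\ref{NW}), equations (\ref{static}) give
\begin{equation}
\begin{aligned}
\kappa\mu/\Theta^2&=2w'+2mw-w^2-\lambda, &\quad \kappa(\mu+P_r)/\Theta^2&=2(w'+w^2-nw),\\
\kappa(\mu+P_\phi)/\Theta^2&=2(m-n)w, & \kappa(\mu+P_z)/\Theta^2&=2(\lambda-nw).
\end{aligned}\label{cf}
\end{equation}
If $\lambda=-1$, then $\mu+P_z<0$ on the axis. If $\lambda=0$, then $\mu+P_r\geq0$ means $\Theta''\geq0$. As $\Theta'$ vanishes at both ends, $\Theta$ is constant and the spacetime is Minkowski. Apart from this empty case, the null condition thus requires $\lambda=1$, which we now assume.

Then $n=\tanh r=1/m$, and (\ref{bc}) reads
\begin{equation}
\sinh^2r_\Sigma=\frac{4\sigma(1-\sigma)}{1-4\sigma},\qquad \frac wn\eS\frac{1-2\sigma}{2(1-\sigma)}. \label{bc1}
\end{equation}
For any $0<\sigma<1/4$, this is satisfied by
\begin{equation}
\Theta=1+y,\qquad y=\beta\sinh^2r,\qquad \beta=\frac{1-4\sigma}{4(1-\sigma^2)} ,
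\end{equation}
for which $0<\beta<1/4$ and $0\leq y\leq\sigma/(1+\sigma)<1/5$. Substitution gives
\begin{gather*}
\kappa(\mu+P_r)=4(1+y)(\beta+y),\qquad \kappa(\mu+P_\phi)=4\beta(1+y),\\
\kappa(\mu+P_z)=2(1-y^2),\qquad \kappa P_r=(1-y)(1-5y)-4\beta(1-2y),\\
\kappa(\mu+P_r+P_z+P_\phi)=2\kappa P_r+2(1+y)(1-3y).
\end{gather*}
Here $P_r$ decreases with $y$ and vanishes on $\Sigma$, so it is nonnegative. The other four quantities are then positive, and the null and strong conditions hold.

\subsection{The dominant energy condition}
By (\ref{static}),
\begin{equation}
\delta\equiv\kappa(\mu-P_z)/\Theta^2=4w'+(4m+2n)w-2w^2-4 .
\end{equation}
Put $v=w-n/2$ and $I=\Theta^{-1/2}\sinh r\,(\cosh r)^{1/4}$. Using $n'=1-n^2$, we obtain
\begin{equation}
\delta+\tfrac32n^2=4v'+(4m+n-2w)v=4(Iv)'/I .
\end{equation}
Now $Iv$ vanishes on the axis, and $v\eS-\sigma n/[2(1-\sigma)]$ by (\ref{bc1}). Therefore
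\begin{equation}
\int_0^{r_\Sigma}I\left(\delta+\tfrac32\tanh^2r\right)dr=-\frac{2\sigma}{1-\sigma}\,(In)_\Sigma<0 .
\end{equation}
It follows that $P_z>\mu$ somewhere inside the source, so the dominant condition always fails.

\subsection{The weak energy condition}
Write $\mathcal M[w]=2w'+2mw-w^2-1$, which equals $\kappa\mu/\Theta^2$. For two smooth odd functions $w_1$ and $w_2$,
\begin{equation}
\mathcal M[w_1]-\mathcal M[w_2]=\frac2J\left[J(w_1-w_2)\right]',\quad J=\sinh r\,\exp\left(-\frac12\int_0^r(w_1+w_2)\,dr\right). \label{comp}
\end{equation}
So $\mathcal M[w_1]\geq\mathcal M[w_2]$ on $[0,r]$ implies $w_1\geq w_2$ there.

The Legendre function
\begin{equation}
Y(r)=P_{-1/2}(\cosh r)=\frac1\pi\int_0^\pi\frac{dx}{\sqrt{\cosh r+\sinh r\cos x}}
\end{equation}
is even and positive, and solves $Y''+mY'+Y/4=0$. Hence $w_0=-2Y'/Y$ satisfies $\mathcal M[w_0]=0$. Comparison with $w=0$ shows that $w_0\geq0$, and $w_0\simeq r/4$ near the axis.

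Let $w_-(r)$ be the value that (\ref{bc1}) assigns to $w$ when the boundary is at $r$, and regard $\sigma$ and $h$ as functions of that radius. It is a root of $3w^2-2(m+n)w+1=0$. It is the smaller root, because $m+n-3w_-=(1-2\sigma+4\sigma^2)h>0$. Explicitly,
\begin{equation}
w_-=\frac{\tanh2r}{2+\sqrt{4-3\tanh^22r}}<\frac13 .
\end{equation}
A source with $\mu\geq0$ has $w\geq w_0$, so it must satisfy $w_0\leq w_-$ on $\Sigma$.

Differentiating the quadratic gives $w_-'=(m-n)^2w_-/(m+n-3w_-)$. The quadratic also gives $\mathcal M[w_-]=2(w_-'+w_-^2-nw_-)$. With (\ref{nmh}) and $nm=1$ this becomes
\begin{equation}
\mathcal M[w_-]=\frac{1-10\sigma+20\sigma^2-8\sigma^3}{(1-\sigma)(1+8\sigma^3)} .
\end{equation}
The numerator decreases from $1$ to $-3/8$ on $[0,1/4]$. By (\ref{comp}), $J(w_--w_0)$ first increases from zero and then strictly decreases.

It cannot remain positive. Otherwise $w_0<1/3$ for all $r$, whereas $w_0'=\frac12(1+w_0^2)-mw_0>\frac12-\frac m3$, and the last expression tends to $1/6$. So the equation
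\begin{equation}
w_0(r)=w_-(r) \label{star}
\end{equation}
has exactly one positive root $r_*$, and $w_0<w_-$ precisely on $(0,r_*)$. Let $\sigma_*$ correspond to $r_*$ through (\ref{bc1}). Then $\mu\geq0$ requires $\sigma\leq\sigma_*$.

Conversely, let $r_\Sigma\leq r_*$ and $d=w_--w_0$. If $r_\Sigma=r_*$, set $v=0$. Otherwise $d>0$ on $(0,r_\Sigma]$ and $d\simeq r/4$ near the axis, so there is a positive odd integer $p\geq rd'/d$ on that interval. In this case set $v=d(r_\Sigma)(r/r_\Sigma)^p$. Since $d/r^p$ does not increase, $0\leq v\leq d$.

The function $w=w_0+v$ satisfies (\ref{bc1}) and $0\leq w\leq w_-<1/3$. Hence $P_r\geq0$, and
\[
\mathcal M[w]=2v'+(2m-w-w_0)v\geq0 .
\]
By (\ref{cf}), $\mu+P_\phi$ and $\mu+P_z$ are nonnegative as well, so the weak condition holds.

It remains to locate $\sigma_*$. For $w=\sum c_in^{2i+1}$ with $c_0=1/4$, the constant term of $\mathcal M[w]$ vanishes, and for $i\geq1$ the coefficient of $n^{2i}$ is
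\[
(4i+4)c_i-(4i-2)c_{i-1}-\sum_{i_1+i_2=i-1}c_{i_1}c_{i_2}.
\]
First take $w=\frac14n+\frac9{128}n^3+\frac3{25}n^5$. Then
\[
\frac{\mathcal M[w]}{n^4}=\frac{36}{25}-\frac{117}{256}-\left(\frac{63}{50}+\frac{81}{16384}\right)n^2-\frac{27}{1600}n^4-\frac{9}{625}n^6 ,
\]
which is positive up to $n^2=16/21$, the value for $\sigma=1/5$. At that point $w_0/n\leq w/n<0.374<3/8=w_-/n$.

Next take $(c_0,\dots,c_4)=(0.25,\,0.07,\,0.037,\,0.024,\,0.017)$. No coefficient of $\mathcal M[w]$ is then positive. At $n^2=56/65$, the value for $\sigma=2/9$, we get $w_0/n\geq w/n>0.36>5/14=w_-/n$. Thus $1/5<\sigma_*<2/9$.

Together, the last three subsections prove:

\begin{theorem}
Leave aside Minkowski spacetime. A conformally flat source with mass parameter $\sigma$ can satisfy
\begin{enumerate}
\item[(i)] the null, or the strong, energy condition if and only if $0<\sigma<1/4$;
\item[(ii)] the weak energy condition if and only if $0<\sigma\leq\sigma_*$, where $\sigma_*$ is determined by (\ref{star}) and (\ref{bc1}), and $1/5<\sigma_*<2/9$.
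\end{enumerate}
No conformally flat source satisfies the dominant energy condition.
\end{theorem}

\section{Conclusions}
Regularity and matching do not exclude conformally flat cylinders. They force such a cylinder to be static and restrict its mass parameter to $-1/2<\sigma<1/4$. The upper end is the value at which the circular geodesics of the exterior become null. The obstruction lies in the matter: a conformally flat source of positive mass needs an axial pressure larger than its density somewhere. With the dominant energy condition added, the nonexistence claimed in \cite{DHPS} holds for every rotation law.

A purely electric cylinder can have shear or vorticity only where $g_{zz}$ is constant in $r$. Ordinary fluids allow no such region and are static. A core whose axial tension satisfies $P_z=P_r+P_\phi-\mu$ can rotate, and can give angular momentum to a curved exterior.

All of this concerns the metric (\ref{metric}). Flow along the axis is not covered, and other conformally flat metrics are known once the isometry group is no longer orthogonally transitive \cite{BS}.

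\section*{Appendix}
Write the metric as $\Theta^{-2}\hat g$, with $\hat g=dz^2+g_3$ and $g_3=dr^2+q$. The surfaces $r=\mathrm{const}$ of $g_3$ are flat, with shape operator $M$. So the Ricci tensor of $g_3$ has no mixed components between $r$ and $(t,\phi)$. Its $rr$ component and its $(t,\phi)$ block are
\begin{equation}
-\mathrm{tr}\,(M'+M^2)=-(2\lambda+s),\qquad -(M'+\theta M)=-\left(2\lambda+\tfrac s2\right)-Z .
\end{equation}
The scalar curvature is $-6\lambda-2s$. The Einstein tensor $\hat G^\alpha{}_\beta$ therefore has $rr$ component $\lambda$, $zz$ component $3\lambda+s$, and block $\lambda+s/2-Z$.

We now use the conformal transformation law
\begin{equation}
\Theta^{-2}G^\alpha{}_\beta=\hat G^\alpha{}_\beta+\frac2\Theta\left(\hat\nabla^\alpha\hat\nabla_\beta\Theta-\delta^\alpha_\beta\,\hat\nabla^2\Theta\right)+3w^2\delta^\alpha_\beta .
\end{equation}
The Hessian of $\Theta$, divided by $\Theta$, has $rr$ component $w'+w^2$, $zz$ component zero, and block $wM$. Hence
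\begin{equation}
\begin{split}
\Theta^{-2}G^r{}_r&=\lambda-2\theta w+3w^2,\\
\Theta^{-2}G^z{}_z&=3\lambda+s-2w'-2\theta w+w^2,\\
\Theta^{-2}G|_{(t,\phi)}&=\left(\lambda+\tfrac s2-2w'-\theta w+w^2\right)-(Z-2wA).
\end{split}
\end{equation}
The block must have the eigenvectors $u$ and $e$, with eigenvalues $-\kappa\mu$ and $\kappa P_\phi$. Substituting $\theta=h+2w$ and (\ref{defs}) gives (\ref{Er})--(\ref{Eeta}).

Let $S_{ij}$ be the trace-free Ricci tensor of $g_3$. In the frame $(u,\partial_r,e)$ its nonzero components are
\begin{equation}
S_{rr}=-\tfrac s3,\qquad S_{uu}=\xi-\tfrac s6,\qquad S_{ee}=\xi+\tfrac s6,\qquad S_{ue}=-\eta .
\end{equation}
The Weyl tensor of the product $\hat g$ is $\hat C_{izjz}=-\frac12S_{ij}$, $\hat C_{ijkz}=0$ and
\begin{equation}
\hat C_{ijkl}=\tfrac12\left(\hat g_{ik}S_{jl}+\hat g_{jl}S_{ik}-\hat g_{il}S_{jk}-\hat g_{jk}S_{il}\right).
\end{equation}
The orthonormal components for the physical metric are $\Theta^2$ times these. Contraction with $u$ gives (\ref{E}) and (\ref{H}).

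\begin{thebibliography}{99}
\bibitem{DHPS} F. Debbasch, L. Herrera, P. R. C. T. Pereira and N. O. Santos, \emph{Stationary cylindrical anisotropic fluid}, arXiv:gr-qc/0609068.
\bibitem{HLMS} L. Herrera, G. Le Denmat, G. Marcilhacy and N. O. Santos, \emph{Static cylindrical symmetry and conformal flatness}, Int. J. Mod. Phys. D {\bf 14}, 657 (2005), arXiv:gr-qc/0411107.
\bibitem{BSMS} I. Brito, M. F. A. da Silva, F. C. Mena and N. O. Santos, \emph{Conformally flat sources for the Linet--Tian spacetime}, arXiv:1212.5476.
\bibitem{GP} J. B. Griffiths and J. Podolsk\'y, Phys. Rev. D {\bf 81}, 064015 (2010), arXiv:1002.4115.
\bibitem{CS} M.-N. C\'el\'erier and N. O. Santos, \emph{Stationary cylindrical anisotropic fluid and new purely magnetic GR solutions}, arXiv:2004.02636.
\bibitem{Lewis} T. Lewis, Proc. R. Soc. London A {\bf 136}, 176 (1932).
\bibitem{Darmois} G. Darmois, M\'emorial des Sciences Math\'ematiques, fasc. 25 (Gauthier-Villars, Paris, 1927).
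\bibitem{CNS} L. F. O. Costa, J. Nat\'ario and N. O. Santos, \emph{Gravitomagnetism in the Lewis cylindrical metrics}, Class. Quantum Grav. {\bf 38}, 055003 (2021).
\bibitem{Glass} E. N. Glass, J. Math. Phys. {\bf 16}, 2361 (1975).
\bibitem{JS} B. Jensen and H. H. Soleng, Phys. Rev. D {\bf 45}, 3528 (1992).
\bibitem{Stachel} J. Stachel, Phys. Rev. D {\bf 26}, 1281 (1982).
\bibitem{Collinson} C. D. Collinson, Gen. Rel. Grav. {\bf 7}, 419 (1976).
\bibitem{BS} A. Barnes and J. M. M. Senovilla, \emph{Comment on ``Conformally flat stationary axisymmetric metrics''}, arXiv:gr-qc/0305091.
\end{thebibliography}

\end{document}
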